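\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Strichartz estimates on hyperbolic spaces]
{Strichartz estimates on hyperbolic spaces from the Poisson kernel of a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theoremKT}{Theorem A.1}
\newtheorem*{lemmaA}{Lemma A.2}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tsigma}{\tilde{\sigma}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
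We give a short proof of the dispersive and Strichartz estimates of Anker,
Pierfelice and Vallarino for the shifted wave equation on real hyperbolic
spaces, for all admissible pairs and with no loss of regularity. It rests on
one explicit Poisson kernel and on the uniform convexity of Lebesgue spaces.
As a by-product, we remove their logarithmic loss in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

This paper provides a short proof of the global Strichartz estimates for the
shifted wave equation
\begin{equation}\label{Wave}
\begin{cases}
\;\partial_t^2u-(\Delta+\rho^2)\,u=F,\\
\;u|_{t=0}=f,\quad\partial_tu|_{t=0}=g
\end{cases}
\end{equation}
on the real hyperbolic space $\Hn$. Here $n\ge2$, $\rho=\frac{n-1}2$ and
$\Delta$ is the Laplace--Beltrami operator. We write
$D=(-\Delta-\rho^2)^{1/2}$.

On $\R^n$, Strichartz estimates are proved in three steps \cite{GV,KT}: a
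decay estimate for waves of dyadic frequency, the $TT^*$ argument, and a
summation over the frequencies by Littlewood--Paley theory. On $\Hn$ the first
and the last step are more delicate. Kernels involve special functions and
cannot be rescaled, and compactly supported spectral cut-offs are unbounded on
$L^q$ when $q\ne2$ \cite{CS}.

Equation \eqref{Wave} was studied in low dimensions by Fontaine \cite{F}, and
Tataru \cite{Ta} proved exponential decay for its sine and cosine propagators.
The result we are concerned with is due to Anker, Pierfelice and Vallarino
\cite[Theorem 6.3]{APV1}. It asserts that
\begin{equation}\label{Main}
\begin{aligned}
&\|u\|_{L^p(\R;L^q)}
+\|u\|_{L^\infty(\R;H^{\sigma-\frac12,\frac12})}
+\|\partial_tu\|_{L^\infty(\R;H^{\sigma-\frac12,-\frac12})}\\
&\qquad\lesssim\|f\|_{H^{\sigma-\frac12,\frac12}}
+\|g\|_{H^{\sigma-\frac12,-\frac12}}
+\|F\|_{L^{\tp'}(\R;H^{\sigma+\tsigma-1}_{\tq'})}
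\end{aligned}
\end{equation}
when $(\frac1p,\frac1q)$ and $(\frac1{\tp},\frac1{\tq})$ range independently
over a whole triangle (Definition \ref{Admissible}) and
\begin{equation}\label{Regularity}\textstyle
\sigma\ge\frac{n+1}2\bigl(\frac12-\frac1q\bigr),\qquad
\tsigma\ge\frac{n+1}2\bigl(\frac12-\frac1{\tq}\bigr).
\end{equation}
Their proof avoids dyadic frequencies and estimates the kernels of an analytic
family of operators. This takes the Harish-Chandra expansion, the inverse Abel
transform, Riesz distributions, and a long discussion according to the parity
of $n$ and the position with respect to the light cone. They conclude with the
Kunze--Stein phenomenon, the Christ--Kiselev lemma and the endpoint theory of
Keel and Tao, whose bilinear argument has to be reworked when $p=\tp=2$.

The same scheme is followed in \cite{APV2} for Damek--Ricci spaces and in
\cite{AP} for the Klein--Gordon equation. For the non-shifted equation,
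Metcalfe and Taylor \cite{MT} used spaces of bmo type on $\mathbb H^3$, while
Anker and Zhang \cite{AZ}, building on \cite{CGM}, used the Poisson semigroup in
complex time on general symmetric spaces. The dyadic route was taken by Sire,
Sogge, Wang and Zhang \cite{SSWZ}, starting from microlocal estimates of the
spectral measure. They cover non-trapping asymptotically hyperbolic manifolds
but, for lack of a Littlewood--Paley inequality, they need strict inequalities
in \eqref{Regularity}. So does the recent work \cite{DW} on the Klein--Gordon
equation.

We show that the three Euclidean steps give \eqref{Main} in full, and that the
two delicate ones can be made elementary. In Section \ref{Spherical} we compute
the Poisson kernel of the strip $(0,\pi)\times\Hn$. Working in complex time is
the idea of \cite{CGM,AZ}; the advantage of the strip is that its kernel has
the same closed form in all dimensions. In Section \ref{Sobolev} we obtain a
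substitute for the Littlewood--Paley inequality from a telescoping argument
known in ergodic theory \cite{ANT}. In Section \ref{Kernel} we read off the two
kernel estimates that we need from the Poisson kernel. The dispersive estimates
follow in Section \ref{Dispersive} and \eqref{Main} follows in Section
\ref{Strichartz}.

No result of \cite{APV1} is used. Besides textbook facts, we quote the uniform
convexity inequality \eqref{Convexity} and the abstract theorem of Keel and
Tao, on which \cite{APV1} relies too and which is stated in Appendix A. The
well-posedness results in \cite[Section 7]{APV1} are deduced there from
\eqref{Main}, and we do not return to them.

\section{Spherical analysis and the Poisson kernel of a strip}
\label{Spherical}

We need three standard facts about $\Hn$ (see for instance \cite{Hel,Ko}).
\begin{itemize}
\item The operator $D$ is self-adjoint, nonnegative and injective on $L^2$.
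\item The heat semigroup $e^{s\Delta}$ is contractive on $L^q$ for
$1\le q\le\infty$.
\item If $k$ is a bounded radial function with compact support, the operator
with kernel $k(d(z,z'))$ is $(\mathcal Hk)(D)$. Here
$\mathcal Hk(\lambda)=\int_{\Hn}k\,\varphi_\lambda$ and $\varphi_\lambda$ is
the radial solution of
$\Delta\varphi_\lambda=-(\lambda^2+\rho^2)\varphi_\lambda$ which equals $1$ at
the origin.
\end{itemize}
Consider the half-space model $\{(x,y)\in\R^{n-1}\times(0,\infty)\}$. The
volume is $y^{-n}dx\,dy$, the distance $r$ to the origin $(0,1)$ is given by
$2\cosh r=y+y^{-1}+y^{-1}|x|^2$, and $\varphi_\lambda$ is the radial average of
$y^{\rho+i\lambda}$. If $k(r)=K(\cosh r)$, the substitution $y=e^s$,
$x=e^{s/2}v$ gives the usual factorization through the Abel transform:
\begin{equation}\label{Abel}
\mathcal Hk(\lambda)=\int_\R e^{i\lambda s}\mathcal Ak(s)\,ds,\qquad
\mathcal Ak(s)=\int_{\R^{n-1}}K\bigl(\cosh s+\tfrac12|v|^2\bigr)\,dv .
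\end{equation}

For $0<\Re\theta<\pi$, set
\begin{equation}\label{Symbol}
P_\theta=\frac{\sinh(\pi-\theta)D}{\sinh\pi D}
=\omega_\theta(D)+\omega_\theta(-D),\qquad
\omega_\theta(\lambda)=\frac{e^{-\theta\lambda}}{1-e^{-2\pi\lambda}}\,.
\end{equation}
The second equality is an identity between symbols on $(0,\infty)$. Since
$|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$, we have
$\|P_\theta\|_{L^2\to L^2}\le1+|\Im\theta|$.

\begin{lemma}\label{Poisson}
There is a constant $c_n>0$ such that, for $0<\Re\theta<\pi$, the operator
$P_\theta$ is given on $L^1\cap L^2$ by the radial kernel
\[
p_\theta(r)=c_n\,\frac{\sin\theta}{(\cosh r-\cos\theta)^{\rho+1}}\,.
\]
\end{lemma}

\begin{proof}
Let first $\theta$ be real. As $v$ has $2\rho$ coordinates, a dilation of $v$
in \eqref{Abel} yields
\[
\mathcal Ap_\theta(s)=\frac1{2\pi}\,\frac{\sin\theta}{\cosh s-\cos\theta}\,,
\quad\text{if}\quad
c_n^{-1}=2\pi\int_{\R^{n-1}}\bigl(1+\tfrac12|v|^2\bigr)^{-\rho-1}dv .
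\]
Moving the line of integration from $\R$ to $\R+2\pi i$, across the poles
$i\theta$ and $i(2\pi-\theta)$, we find
\[
(1-e^{-2\pi\lambda})\,\mathcal Hp_\theta(\lambda)
=e^{-\theta\lambda}-e^{-(2\pi-\theta)\lambda}.
\]
Thus $\mathcal Hp_\theta$ is the symbol of $P_\theta$. Let $k_R$ be the
truncation of $p_\theta$ to $\{r\le R\}$. As $R\to\infty$, $k_R\to p_\theta$
uniformly. Moreover $\mathcal Ak_R$ increases to
$\mathcal Ap_\theta\in L^1(\R)$, so that $\mathcal Hk_R\to\mathcal Hp_\theta$
uniformly on $\R$. Hence
\[
\langle P_\theta f,g\rangle
=\iint p_\theta(d(z,z'))\,f(z')\,\overline{g(z)}\,dz\,dz'
\qquad\forall\,f,g\in L^1\cap L^2.
\]
In the strip $0<\Re\theta<\pi$, the number $\cosh r-\cos\theta$ avoids
$(-\infty,0]$. With the principal branch of the power, $p_\theta(r)$ is
therefore holomorphic in $\theta$, and it is bounded in $r$ locally uniformly
in $\theta$. So both sides above are holomorphic, and they agree in the whole
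strip.
\end{proof}

\begin{remark}
We claim no novelty for this formula. It is the Poisson kernel of a Euclidean
half-space, read through the conformal map
$(\theta,x,y)\mapsto(x,y\cos\theta,y\sin\theta)$. Its boundary values give the
classical expression of the wave kernel on $\Hn$
\cite[Chapter 8, Section 5]{Tay}.
\end{remark}

\section{Sobolev spaces and a square sum inequality}\label{Sobolev}

Fix $\trho\ge\rho$ and let $\tD=(D^2+\trho^{\,2})^{1/2}$. Following
\cite{APV1}, we use the spaces $H_q^\sigma=\tD^{-\sigma}L^q$ and
$H^{\sigma,\tau}=\tD^{-\sigma}D^{-\tau}L^2$, normed by
\[
\|f\|_{H_q^\sigma}=\|\tD^\sigma f\|_{L^q},\qquad
\|f\|_{H^{\sigma,\tau}}=\|\tD^\sigma D^\tau f\|_{L^2}.
\]
The choice $\trho=\rho$, that is $\tD=(-\Delta)^{1/2}$, is allowed. In place of
Littlewood--Paley projections, we consider the self-adjoint operators
\[
Q_j=\eta\bigl(4^{-j}\tD^2\bigr)\quad(j\ge1),\qquad\text{where}\quad
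\eta(x)=\frac{(1-e^{-x})^2}{2x}\,.
\]
They localize frequencies very poorly. This will be harmless, because we shall
only need to divide by $\eta$, which is smooth and positive on $(0,\infty)$.

\begin{lemma}\label{Square}
The operators $Q_j$ are bounded on all Lebesgue spaces and, for $2\le q<\infty$,
\[
\sum\nolimits_{j\ge1}\|Q_jf\|_{L^{q'}}^2\lesssim\|f\|_{L^{q'}}^2 .
\]
\end{lemma}

Inequalities of this type belong to Littlewood--Paley--Stein theory \cite{St}.
The direct proof below is that of Austin, Naor and Tessera
\cite[Lemma 3.1]{ANT}, written for a semigroup.

\begin{proof}
The operators $e^{-s\tD^2}$ and their averages
$A_s=\frac1s\int_0^se^{-t\tD^2}dt$ are contractions on all Lebesgue spaces, and
\[
\tfrac12\bigl(A_s+e^{-s\tD^2}A_s\bigr)=A_{2s},\qquad
\tfrac12\bigl(A_s-e^{-s\tD^2}A_s\bigr)=\eta(s\tD^2).
\]
We may assume that $f$ is real. Apply the uniform convexity inequality
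\cite{BCL}
\begin{equation}\label{Convexity}
\Bigl\|\frac{v+w}2\Bigr\|_{L^{q'}}^2
+(q'-1)\Bigl\|\frac{v-w}2\Bigr\|_{L^{q'}}^2
\le\frac{\|v\|_{L^{q'}}^2+\|w\|_{L^{q'}}^2}2\qquad(1<q'\le2)
\end{equation}
to $v=A_sf$ and $w=e^{-s\tD^2}v$. We get
\[
(q'-1)\,\|\eta(s\tD^2)f\|_{L^{q'}}^2
\le\|A_sf\|_{L^{q'}}^2-\|A_{2s}f\|_{L^{q'}}^2 .
\]
The sum of the right-hand sides over $s=2^{-1},\dots,2^{-J}$ telescopes and is
at most $\|f\|_{L^{q'}}^2$, for every $J$.
\end{proof}

\section{Kernel estimates}\label{Kernel}

All the decay in this paper comes from the following bound.

\begin{lemma}\label{Pointwise}
For $0<\eps\le1$, $t\in\R$ and $r\ge0$,
\[
|p_{\eps-it}(r)|\lesssim\eps^{-\frac{n+1}2}\,(\eps+|\sinh t|)^{-\rho}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\eps-it$ and
$Z=\cosh r-\cos\theta=2\sin\frac{\theta+ir}2\,\sin\frac{\theta-ir}2$. From
$|\sin(a+ib)|^2=\sin^2a+\sinh^2b$ we get $|\sin\theta|\le\eps+|\sinh t|$ and
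$|Z|\ge2\sin^2\frac\eps2$. Besides, $|Z|\ge|\Im Z|=\sin\eps\,|\sinh t|$. Hence
$|Z|\gtrsim\eps\,(\eps+|\sinh t|)$, and the claim follows since
$\rho+1=\frac{n+1}2$.
\end{proof}

Other multipliers are reached by averaging in time.

\begin{theorem}\label{Decay}
Let $N\ge\rho$ be a real number.
\begin{itemize}
\item[(i)] If $m\in C_c^\infty(\R)$ is even, then
\[
\Bigl\|\,m(D)\,\frac{\sin tD}D\,\Bigr\|_{L^1\to L^\infty}
\lesssim(1+|t|)^{-N}\qquad\forall\,t\in\R.
\]
\item[(ii)] If $\beta\in C_c^\infty(\R)$ is supported in $[\frac12,2]$, then
\[
\|\beta(\eps D)\,e^{itD}\|_{L^1\to L^\infty}
\lesssim\eps^{-\frac{n+1}2}\,|t|^{-N}\qquad\forall\,t\ne0,\ 0<\eps\le1.
\]
The constant depends on $\beta$ only through bounds on finitely many
derivatives.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a\in C_c^\infty(\R)$ and write $a(\xi)=\int_\R\hat a(s)\,e^{is\xi}\,ds$.
By \eqref{Symbol}, the operator
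\[
V=\int_\R\hat a(s)\,P_{\eps-i(t+\eps s)}\,ds
\]
is the function of $D$ with symbol
\begin{equation}\label{Average}
a(\eps\lambda)\,\omega_\eps(\lambda)\,e^{it\lambda}
+a(-\eps\lambda)\,\omega_\eps(-\lambda)\,e^{-it\lambda}\qquad(\lambda>0).
\end{equation}
As $N\ge\rho$, we have $(\eps+|\sinh t|)^{-\rho}\lesssim(\eps+|t|)^{-N}$.
Moreover $\eps+|t|\le(\eps+|t+\eps s|)(1+|s|)$. Lemmas \ref{Poisson} and
\ref{Pointwise} therefore give
\[
\|V\|_{L^1\to L^\infty}\lesssim\eps^{-\frac{n+1}2}\,(\eps+|t|)^{-N}
\int_\R(1+|s|)^N\,|\hat a(s)|\,ds .
\]
For (i), take $\eps=1$ and
$a(\xi)=m(\xi)\,e^\xi\,(1-e^{-2\pi\xi})/(2i\xi)$, which is smooth at $0$. Then
\eqref{Average} equals $m(\lambda)\lambda^{-1}\sin t\lambda$.

For (ii), take $a(\xi)=\beta(\xi)\,e^\xi\,(1-e^{-2\pi\xi/\eps})$. The second
term in \eqref{Average} vanishes and the first one is
$\beta(\eps\lambda)e^{it\lambda}$. Each derivative of $a$ is bounded uniformly
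in $\eps$, because $\eps^{-k}e^{-\pi/\eps}$ is bounded for every $k$. Hence so
is the last integral.
\end{proof}

\section{Dispersive estimates}\label{Dispersive}

Let $0\le\tau<3$ and $\kappa\ge0$. We study
$W_t=D^{-\tau}\tD^{\tau-\kappa}e^{itD}$ through the form
\[
\langle W_tf,g\rangle=\int_{(0,\infty)}
\lambda^{-\tau}(\lambda^2+\trho^{\,2})^{\frac{\tau-\kappa}2}\,e^{it\lambda}\,
d\mu_{f,g}(\lambda)\qquad(f,g\in L^1\cap L^2),
\]
where $\mu_{f,g}$ is the spectral measure of $D$. The integrand is bounded for
$\lambda\ge1$, and convergence near $0$ is part of the next proposition. Fix an
even function $\chi\in C_c^\infty(\R)$, equal to $1$ on $[0,1]$, nonincreasing
on $[1,2]$ and vanishing on $[2,\infty)$. Set $W_t^0=\chi(D)W_t$.

\subsection{Low frequencies}

\begin{proposition}\label{Low}
Let $2<q,\tq<\infty$ and $f,g\in L^1\cap L^2$. The integral defining
$\langle W_t^0f,g\rangle$ converges absolutely and
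\[
|\langle W_t^0f,g\rangle|\lesssim
(1+|t|)^{\tau-3}\,\|f\|_{L^{\tq'}}\|g\|_{L^{q'}}\qquad\forall\,t\in\R.
\]
\end{proposition}

\begin{proof}
Let $m(\lambda)=\chi(\lambda)(\lambda^2+\trho^{\,2})^{\frac{\tau-\kappa}2}$ and
$S_t=m(D)D^{-1}\sin tD$. We first show that $S_t$ decays rapidly from
$L^{\tq'}$ to $L^q$.

The kernel $p_1(r)=\mathrm O(e^{-(\rho+1)r})$ belongs to $L^2(\Hn)$. Thus $P_1$
maps both $L^1$ and $L^2$ into $L^2$. By interpolation and duality, it maps
$L^{\tq_0'}$ into $L^2$ and $L^2$ into $L^{q_0}$, for all
$2\le q_0,\tq_0<\infty$. As the symbol of $P_1$ is bounded below on $[0,2]$, we
can write $S_t=P_1R_tP_1$ with $\|R_t\|_{L^2\to L^2}\lesssim|t|$. Hence
\[
\|S_t\|_{L^{\tq_0'}\to L^{q_0}}\lesssim|t| .
\]
Take $q_0=(1-\delta)q$ and $\tq_0=(1-\delta)\tq$, with $\delta>0$ so small that
both exceed $2$. Riesz--Thorin interpolation with Theorem \ref{Decay}.i gives
\begin{equation}\label{Sine}
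\|S_t\|_{L^{\tq'}\to L^q}\lesssim(1+|t|)^{1-\delta N}\qquad\forall\,N\ge\rho .
\end{equation}

Next we recover the spectral measure from $S_t$. Assume that
$\|f\|_{L^{\tq'}}=\|g\|_{L^{q'}}=1$. The function
$t\mapsto\langle S_tf,g\rangle$ is odd and rapidly decreasing, and its
derivative is the cosine transform of the finite measure $m\,d\mu_{f,g}$. By
Fourier inversion,
\[
m(\lambda)\,d\mu_{f,g}(\lambda)=\lambda\,h(\lambda)\,d\lambda,\qquad
h(\lambda)=\frac2\pi\int_0^\infty\langle S_tf,g\rangle\,\sin t\lambda\,dt .
\]
By \eqref{Sine}, each derivative of $h$ is bounded independently of $f$ and
$g$. Moreover $h$ vanishes at $0$ and on $[2,\infty)$. Thus
$b(\lambda)=\lambda^{1-\tau}h(\lambda)$ satisfies
$|b^{(k)}(\lambda)|\lesssim\lambda^{2-\tau-k}$ for every $k\ge0$, and
\[
\langle W_t^0f,g\rangle=\int_0^2b(\lambda)\,e^{it\lambda}\,d\lambda
\]
is absolutely convergent and bounded. If $|t|\ge1$, insert
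$1=\chi(t\lambda)+(1-\chi(t\lambda))$ and integrate the second piece four times
by parts. This bounds the integral by a multiple of
\[
\int_0^{2/|t|}\lambda^{2-\tau}\,d\lambda
+|t|^{-4}\int_{1/|t|}^\infty\lambda^{-2-\tau}\,d\lambda
\lesssim|t|^{\tau-3}.\qedhere
\]
\end{proof}

\subsection{High frequencies}

Let $\psi(\xi)=\chi(\xi)-\chi(2\xi)$ for $\xi>0$, so that
$1=\chi(\lambda)+\sum_{j\ge1}\psi(2^{-j}\lambda)$ on $(0,\infty)$. We factor
$Q_j^2$ out of the $j$th piece of $W_t$ by setting
\[
\beta_j(\xi)=\frac{\psi(\xi)\,\xi^{-\tau}\,
(\xi^2+4^{-j}\trho^{\,2})^{\frac{\tau-\kappa}2}}
{\eta(\xi^2+4^{-j}\trho^{\,2})^2}
\]
for $\xi>0$, and $\beta_j(\xi)=0$ otherwise. These functions are nonnegative
and supported in $[\frac12,2]$, and each of their derivatives is bounded
uniformly in $j$. By the spectral theorem,
\begin{equation}\label{Decomposition}
\langle W_tf,g\rangle=\langle W_t^0f,g\rangle
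+\sum_{j\ge1}2^{-j\kappa}\,
\bigl\langle\beta_j(2^{-j}D)\,e^{itD}\,Q_jf,\,Q_jg\bigr\rangle .
\end{equation}
The absolute values of the terms of the series add up to
$\mathrm O(\|f\|_{L^2}\|g\|_{L^2})$. The compactly supported cut-offs now sit
next to $e^{itD}$, where Theorem \ref{Decay}.ii applies, and they never have to
be bounded on $L^q$.

Although only \eqref{Decomposition} and Proposition \ref{Low} are used in the
next section, they give at once the dispersive estimates
\cite[Theorems 5.2 and 5.3]{APV1}.

\begin{theorem}\label{DispersiveTheorem}
Let $2<q<\infty$, $0\le\tau<3$ and $\kappa\ge(n+1)(\frac12-\frac1q)$. Then
\[
\|D^{-\tau}\tD^{\tau-\kappa}e^{itD}\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
\,|t|^{-(n-1)(\frac12-\frac1q)}&\text{if }0<|t|\le2,\\
\,|t|^{\tau-3}&\text{if }|t|\ge2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Interpolating Theorem \ref{Decay}.ii with the $L^2$ bound, we get
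\[
2^{-j\kappa}\,\|\beta_j(2^{-j}D)\,e^{itD}\|_{L^{q'}\to L^q}
\lesssim|t|^{-N(1-\frac2q)}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{Square}, the series in
\eqref{Decomposition} is
$\mathrm O\bigl(|t|^{-N(1-\frac2q)}\|f\|_{L^{q'}}\|g\|_{L^{q'}}\bigr)$. Take
$N=\rho$ if $|t|\le2$ and $N$ large otherwise, and add Proposition \ref{Low}.
\end{proof}

\section{Strichartz estimates}\label{Strichartz}

By the solution of \eqref{Wave} we mean
\[
u(t)=(\cos tD)f+\frac{\sin tD}D\,g+\int_0^t\frac{\sin(t-s)D}D\,F(s)\,ds .
\]
We abbreviate $L^p(\R;L^q(\Hn))$ to $L^pL^q$.

\begin{definition}\label{Admissible}
We say that $(p,q)$ is {\rm admissible} when
\[\textstyle
2\le p<\infty,\qquad2<q<\infty,\qquad\frac2p+\frac{n-1}q\ge\frac{n-1}2 .
\]
\end{definition}

The last condition also reads $\frac1p\ge\rho(\frac12-\frac1q)$. For $n\ge4$
the endpoint $(2,2\frac{n-1}{n-3})$ is admissible.

\begin{theorem}\label{StrichartzTheorem}
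Let $n\ge2$, let $(p,q)$ and $(\tp,\tq)$ be admissible, and let
$\sigma,\tsigma$ satisfy \eqref{Regularity}. Then the solution of \eqref{Wave}
satisfies \eqref{Main}.
\end{theorem}

\begin{proof}
Throughout, $\Phi$ and $\Psi$ denote bounded measurable functions with compact
support in $\R\times\Hn$.
\smallskip

\noindent\textit{Step 1: the retarded estimate.}
Take $\tau=1$ and $\kappa=\sigma+\tsigma$, so that
$W_t=D^{-1}\tD^{1-\sigma-\tsigma}e^{itD}$. We claim that
\begin{equation}\label{Retarded}
\Bigl|\iint_{s<t}\langle W_{\pm(t-s)}\Phi(s),\Psi(t)\rangle\,ds\,dt\,\Bigr|
\lesssim\|\Phi\|_{L^{\tp'}L^{\tq'}}\|\Psi\|_{L^{p'}L^{q'}}.
\end{equation}
The two signs are exchanged by complex conjugation, so we consider the sign $+$
and insert \eqref{Decomposition}. The term $W^0$ is handled by Proposition
\ref{Low} and Young's inequality in time, since $(1+|t|)^{-2}$ belongs to
$L^1\cap L^\infty$ and $\tp'\le2\le p$.

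For the $j$th term, let $U_j(t)=\beta_j(2^{-j}D)^{1/2}e^{itD}$. These operators
are uniformly bounded on $L^2$ and
$U_j(t)U_j(s)^*=\beta_j(2^{-j}D)\,e^{i(t-s)D}$. By Theorem \ref{Decay}.ii,
Lemma A.2 applies with $\Lambda=2^{j\frac{n+1}2}$ and with constants
independent of $j$. The $j$th term thus contributes at most a multiple of
\[
2^{-j(\sigma+\tsigma)}\,2^{j\frac{n+1}2(1-\frac1q-\frac1{\tq})}\,
\|Q_j\Phi\|_{L^{\tp'}L^{\tq'}}\|Q_j\Psi\|_{L^{p'}L^{q'}},
\]
and the factor in front is $\le1$ by \eqref{Regularity}. Since $p'\le2$,
Minkowski's inequality and Lemma \ref{Square} give
\[
\Bigl(\sum_j\|Q_j\Psi\|_{L^{p'}L^{q'}}^2\Bigr)^{\frac12}
\le\Bigl\|\Bigl(\sum_j\|Q_j\Psi(t)\|_{L^{q'}}^2\Bigr)^{\frac12}
\Bigr\|_{L_t^{p'}}
\lesssim\|\Psi\|_{L^{p'}L^{q'}},
\]
and likewise for $\Phi$. Summing over $j$ by the Cauchy--Schwarz inequality, we
obtain \eqref{Retarded}.
\smallskip

\noindent\textit{Step 2: the homogeneous estimate.}
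Let $B_\sigma=D^{-\frac12}\tD^{\frac12-\sigma}$. By Proposition \ref{Low} and
the spectral theorem, $B_\sigma$ is bounded from $L^1\cap L^2$ to $L^2$. We have
\[
\Bigl\|\int_\R e^{\mp isD}B_\sigma\Psi(s)\,ds\,\Bigr\|_{L^2}^2
=2\Re\iint_{s<t}
\langle e^{\pm i(t-s)D}B_\sigma\Psi(s),B_\sigma\Psi(t)\rangle\,ds\,dt .
\]
Hence the case $(\tp,\tq,\tsigma)=(p,q,\sigma)$ of \eqref{Retarded} yields
\begin{equation}\label{Dual}
\Bigl\|\int_\R e^{\mp isD}B_\sigma\Psi(s)\,ds\,\Bigr\|_{L^2}
\lesssim\|\Psi\|_{L^{p'}L^{q'}}.
\end{equation}
The same holds for $(\tp,\tq,\tsigma)$. By duality, \eqref{Dual} is equivalent
to
\begin{equation}\label{Homogeneous}
\|B_\sigma\,e^{\pm itD}f_0\|_{L^pL^q}\lesssim\|f_0\|_{L^2}.
\end{equation}

\noindent\textit{Step 3: conclusion.}
Write $f=B_\sigma f_0$, $g=DB_\sigma g_0$ and
$F=\tD^{1-\sigma-\tsigma}\Phi=DB_\sigma B_{\tsigma}\Phi$. The right-hand side
of \eqref{Main} becomes
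$\|f_0\|_{L^2}+\|g_0\|_{L^2}+\|\Phi\|_{L^{\tp'}L^{\tq'}}$, and by density we
may assume that $\Phi$ is bounded with compact support. Then $u=B_\sigma v$ and
$\partial_tu=DB_\sigma w$, where
\begin{align*}
v(t)&=(\cos tD)f_0+(\sin tD)g_0+\int_0^t\sin((t-s)D)\,B_{\tsigma}\Phi(s)\,ds,\\
w(t)&=-(\sin tD)f_0+(\cos tD)g_0+\int_0^t\cos((t-s)D)\,B_{\tsigma}\Phi(s)\,ds .
\end{align*}
Expand the sines and cosines into exponentials. In $\|B_\sigma v\|_{L^pL^q}$,
the first two terms are bounded by \eqref{Homogeneous}. The third one is
bounded on $\{t>0\}$ by \eqref{Retarded}, applied to the restriction of $\Phi$
to $\{s>0\}$, and on $\{t<0\}$ by reversing time. The other two norms on the
left of \eqref{Main} are $\sup_t\|v(t)\|_{L^2}$ and $\sup_t\|w(t)\|_{L^2}$.
They are bounded by the unitarity of $e^{\pm itD}$ and by \eqref{Dual} for
$(\tp,\tq,\tsigma)$, applied to the restriction of $\Phi$ to the times between
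$0$ and $t$.
\end{proof}

\begin{remark}
Extending $F$ by zero, one obtains \eqref{Main} on every time interval
containing $0$, with the same constant.
\end{remark}

\begin{remark}
For $n\ge3$, Theorem \ref{StrichartzTheorem} is \cite[Theorem 6.3]{APV1}. For
$n=2$, the small time dispersive estimate in \cite{APV1} carries a logarithm,
and the edge $\frac2p+\frac1q=\frac12$ is excluded in \cite[Remark 6.5]{APV1}.
Theorems \ref{DispersiveTheorem} and \ref{StrichartzTheorem} show that neither
restriction is needed.
\end{remark}

\section*{Appendix A}

This appendix contains the $TT^*$ step, in which the geometry plays no part.
Let $X$ be a $\sigma$-finite measure space and let $(U(t))_{t\in\R}$ be a
strongly continuous family of operators on $L^2(X)$ with $\|U(t)\|\le C_0$. For
$\Phi,\Psi\in L^1(\R;L^2(X))$, set
\[
\mathcal B(\Phi,\Psi)=\iint_{s<t}
\langle U(t)U(s)^*\Phi(s),\Psi(t)\rangle\,ds\,dt .
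\]
We quote the following part of \cite[Theorem 1.2]{KT}.

\begin{theoremKT}[Keel--Tao]
Assume that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C\,|t-s|^{-\rho}$ for
$t\ne s$. If $p,q,\tp,\tq\in[2,\infty)$ satisfy
$\frac1p=\rho(\frac12-\frac1q)$ and $\frac1{\tp}=\rho(\frac12-\frac1{\tq})$,
then
\[
|\mathcal B(\Phi,\Psi)|\lesssim
\|\Phi\|_{L^{\tp'}L^{\tq'}}\|\Psi\|_{L^{p'}L^{q'}},
\]
with a constant depending only on $C_0$, $C$, $\rho$ and the exponents.
\end{theoremKT}

Faster decay at large times extends this from an edge of the admissible
triangle to the whole of it.

\begin{lemmaA}
Let $\Lambda>0$ and assume that, for every $N\ge\rho$,
\[
\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C_N\,\Lambda\,|t-s|^{-N}
\qquad\forall\,t\ne s .
\]
Then, for all admissible $(p,q)$ and $(\tp,\tq)$,
\[
|\mathcal B(\Phi,\Psi)|\lesssim\Lambda^{1-\frac1q-\frac1{\tq}}\,
\|\Phi\|_{L^{\tp'}L^{\tq'}}\|\Psi\|_{L^{p'}L^{q'}},
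\]
with a constant depending only on $C_0$, the $C_N$, $\rho$ and the exponents.
\end{lemmaA}

\begin{proof}
Multiplying the measure of $X$ by $\Lambda$ reduces the statement to
$\Lambda=1$. For $k\in\Z$, let $\Phi_k$ and $\Psi_k$ denote functions supported
in the time interval $[k,k+1)$. Then $\mathcal B(\Phi_\ell,\Psi_k)=0$ unless
$k\ge\ell$.

Define $p_*$ by $\frac1{p_*}=\rho(\frac12-\frac1q)$, and $\tp_*$ likewise.
Admissibility gives $p_*\ge p\ge2$ and $\tp_*\ge\tp\ge2$. Theorem A.1 for
$(p_*,q)$ and $(\tp_*,\tq)$, followed by H\"older's inequality on unit
intervals, shows that
\begin{equation}\label{Near}
|\mathcal B(\Phi_\ell,\Psi_k)|\lesssim
\|\Phi_\ell\|_{L^{\tp'}L^{\tq'}}\|\Psi_k\|_{L^{p'}L^{q'}}
\end{equation}
for all admissible pairs. If $k-\ell\ge2$, the hypothesis gives directly
\begin{equation}\label{Far}
|\mathcal B(\Phi_\ell,\Psi_k)|\lesssim(k-\ell)^{-N}\,
\|\Phi_\ell\|_{L^{\tp'}L^1}\|\Psi_k\|_{L^{p'}L^1}.
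\end{equation}
Choose $\delta>0$ so small that $q_0=(1-\delta)q$ and $\tq_0=(1-\delta)\tq$
exceed $2$, and then $N\ge\max\{\rho,2/\delta\}$. The pairs $(p,q_0)$ and
$(\tp,\tq_0)$ are still admissible. Interpolate, with parameter $\delta$,
between \eqref{Near} for these pairs and \eqref{Far}
\cite[Theorems 4.4.1, 5.1.1 and 5.1.2]{BL}. The resulting space exponents are
$\tq'$ and $q'$, so that
\[
|\mathcal B(\Phi_\ell,\Psi_k)|\lesssim(1+k-\ell)^{-2}\,
\|\Phi_\ell\|_{L^{\tp'}L^{\tq'}}\|\Psi_k\|_{L^{p'}L^{q'}}
\]
for $k-\ell\ge2$. For $k-\ell\in\{0,1\}$ this is \eqref{Near}. Finally split
$\Phi=\sum_\ell\Phi_\ell$ and $\Psi=\sum_k\Psi_k$, and sum over $k\ge\ell$ by
Young's inequality on $\Z$, which applies because $\tp'\le2\le p$.
\end{proof}

\begin{thebibliography}{SSWZ}

\bibitem[AP]{AP}
J.-Ph. Anker, V. Pierfelice,
\textit{Wave and Klein--Gordon equations on hyperbolic spaces},
Anal. PDE 7 (2014), 953--995

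\bibitem[APV1]{APV1}
J.-Ph. Anker, V. Pierfelice, M. Vallarino,
\textit{The wave equation on hyperbolic spaces},
J. Differential Equations 252 (2012), 5613--5661 [arXiv:1010.2372]

\bibitem[APV2]{APV2}
J.-Ph. Anker, V. Pierfelice, M. Vallarino,
\textit{The wave equation on Damek--Ricci spaces},
Ann. Mat. Pura Appl. 194 (2015), 731--758 [arXiv:1012.0689]

\bibitem[AZ]{AZ}
J.-Ph. Anker, H.-W. Zhang,
\textit{Wave equation on general noncompact symmetric spaces},
arXiv:2010.08467

\bibitem[ANT]{ANT}
T. Austin, A. Naor, R. Tessera,
\textit{Sharp quantitative nonembeddability of the Heisenberg group into
superreflexive Banach spaces},
Groups Geom. Dyn. 7 (2013), 497--522 [arXiv:1007.4238]

\bibitem[BCL]{BCL}
K. Ball, E.A. Carlen, E.H. Lieb,
\textit{Sharp uniform convexity and smoothness inequalities for trace norms},
Invent. Math. 115 (1994), 463--482

\bibitem[BL]{BL}
J. Bergh, J. L\"ofstr\"om,
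\textit{Interpolation spaces. An introduction}, Springer (1976)

\bibitem[CS]{CS}
J.-L. Clerc, E.M. Stein,
\textit{$L^p$-multipliers for noncompact symmetric spaces},
Proc. Nat. Acad. Sci. USA 71 (1974), 3911--3912

\bibitem[CGM]{CGM}
M. Cowling, S. Giulini, S. Meda,
\textit{$L^p$--$L^q$ estimates for functions of the Laplace--Beltrami operator
on noncompact symmetric spaces III},
Ann. Inst. Fourier 51 (2001), 1047--1069

\bibitem[DW]{DW}
W. Dai, C. Wang,
\textit{Strichartz estimates for Klein--Gordon equations on asymptotically
hyperbolic manifolds with applications}, arXiv:2610.11827

\bibitem[F]{F}
J. Fontaine,
\textit{A semilinear wave equation on hyperbolic spaces},
Comm. Partial Differential Equations 22 (1997), 633--659

\bibitem[GV]{GV}
J. Ginibre, G. Velo,
\textit{Generalized Strichartz inequalities for the wave equation},
J. Funct. Anal. 133 (1995), 50--68

\bibitem[Hel]{Hel}
S. Helgason,
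\textit{Geometric analysis on symmetric spaces}, Amer. Math. Soc. (1994)

\bibitem[KT]{KT}
M. Keel, T. Tao,
\textit{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998), 955--980

\bibitem[Ko]{Ko}
T.H. Koornwinder,
\textit{Jacobi functions and analysis on noncompact semisimple Lie groups},
in \textit{Special functions: group theoretical aspects and applications},
Reidel (1984), 1--85

\bibitem[MT]{MT}
J. Metcalfe, M.E. Taylor,
\textit{Nonlinear waves on 3D hyperbolic space},
Trans. Amer. Math. Soc. 363 (2011), 3489--3529

\bibitem[SSWZ]{SSWZ}
Y. Sire, C.D. Sogge, C. Wang, J. Zhang,
\textit{Strichartz estimates and Strauss conjecture on non-trapping
asymptotically hyperbolic manifolds},
Trans. Amer. Math. Soc. 373 (2020), 7639--7668 [arXiv:1910.02510]

\bibitem[St]{St}
E.M. Stein,
\textit{Topics in harmonic analysis related to the Littlewood--Paley theory},
Ann. of Math. Stud. 63, Princeton Univ. Press (1970)

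\bibitem[Ta]{Ta}
D. Tataru,
\textit{Strichartz estimates in the hyperbolic space and global existence for
the semilinear wave equation},
Trans. Amer. Math. Soc. 353 (2001), 795--807

\bibitem[Tay]{Tay}
M.E. Taylor,
\textit{Partial differential equations II}, Springer (1996)

\end{thebibliography}
\end{document}
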